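\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Known}{Theorem}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{WL}{Word Lemma}
\newtheorem*{HS}{Statement on homomorphisms}
\newtheorem*{CT}{Coulon's Theorem}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Free Burnside groups of large odd exponent\\ are strongly verbally closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free products, and more generally acylindrically hyperbolic groups without non-trivial finite normal subgroups, are known to be algebraically closed in every group in which they are verbally closed. We prove that the same holds in the Burnside variety of any sufficiently large odd exponent $n$, for all subgroups of free groups and all non-trivial free products of this variety. It also holds for all subgroups of periodic quotients of torsion-free hyperbolic groups. The proof extends the theorem of Ivanov and Lee on C-test words from free groups to free Burnside groups, with words that depend neither on the rank nor on the exponent.

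\medskip\noindent
{\bf Keywords:} verbally closed subgroups, algebraically closed subgroups, retracts, Burnside groups, test words.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. Following \cite{MR14}, we call $H$ \emph{verbally closed} in $G$ if every equation $w(x_1,\dots,x_k)=h$, with $w$ in a free group and $h\in H$, that is solvable in $G$ is solvable in $H$. If the same is true of all finite systems of equations with coefficients in $H$, then $H$ is \emph{algebraically closed} in $G$. It is a \emph{retract} of $G$ if some homomorphism $G\to H$ is the identity on $H$.

Retracts are algebraically closed, and algebraically closed subgroups are verbally closed. The three notions coincide for subgroups of free groups of finite rank \cite{MR14} and of free nilpotent groups of finite rank \cite{RKh13}. A group is \emph{strongly verbally closed} \cite{Mazh18} if it is algebraically closed in every group that contains it as a verbally closed subgroup. The main known examples are these.

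\begin{Known}
The following groups are strongly verbally closed:
\begin{itemize}
\item abelian groups {\rm\cite{Mazh18}};
\item virtually free groups without non-trivial finite normal subgroups {\rm\cite{KM18,KMM18}};
\item non-trivial free products {\rm\cite{Mazh19}};
\item acylindrically hyperbolic groups without non-trivial finite normal subgroups {\rm\cite{Bog22}};
\item finite groups with non-abelian monolith {\rm\cite{KMO23}}.
\end{itemize}
\end{Known}

For groups satisfying an identity the property often fails. For instance, it fails for all finite non-abelian nilpotent groups and for the Heisenberg group \cite{KMO23}. The methods of \cite{Mazh19,Bog22} use hyperbolic elements of infinite order, so they say nothing about periodic groups. To our knowledge, no infinite finitely generated periodic group was known to be strongly verbally closed.

Let $\mathfrak B_n$ be the variety defined by the identity $x^n=1$, and let $B(m,n)$ be its free group of rank $m$, finite or infinite. A \emph{non-trivial free product in $\mathfrak B_n$} is a group $F/F^n$, where $F$ is the free product of at least two non-trivial groups from $\mathfrak B_n$ and $F^n$ is generated by all $n$th powers. Our main result is the following.

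\begin{Main}
There is $n_0$ such that, for every odd $n\ge n_0$, the following groups are strongly verbally closed:
\begin{enumerate}
\item[\rm1)] every subgroup of a free Burnside group $B(m,n)$, in particular $B(m,n)$ itself;
\item[\rm2)] every non-trivial free product in $\mathfrak B_n$.
\end{enumerate}
For every torsion-free hyperbolic group $\Gamma$ and all odd $n\ge n_0(\Gamma)$, so is
\begin{enumerate}
\item[\rm3)] every subgroup of $\Gamma/\Gamma^n$.
\end{enumerate}
\end{Main}

Part 2) is the counterpart in $\mathfrak B_n$ of Mazhuga's theorem \cite{Mazh19}. Part 1) gives a counterpart of the theorem of Myasnikov and Roman'kov \cite{MR14}.

\begin{Cor}
Let $n\ge n_0$ be odd and let $m$ be finite. A finitely generated subgroup of $B(m,n)$ is verbally closed if and only if it is a retract.
\end{Cor}

Part 1) of the Main Theorem follows from the next lemma, and parts 2) and 3) from a variant of it (Lemma~\ref{many}). We call a tuple of group elements \emph{abelian} if its entries commute pairwise.

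\begin{WL}
For every $k\ge2$ there are words $W_k,W_k'\in F_k'$ with the following properties. Let $n\ge n_0$ be odd, let $m$ be arbitrary, and let $s,s'$ be $k$-tuples in $B(m,n)$ with $s$ non-abelian. Then $W_k(s)\ne1$, and
\begin{enumerate}
\item[\rm a)] if $W_k(s')=W_k(s)$, then $s'=s^v$ for some $v\in\gp{W_k(s)}$;
\item[\rm b)] if $W_k(s')=W_k(s)$ and $W'_k(s')=W'_k(s)$, then $s'=s$.
\end{enumerate}
\end{WL}

For free groups such words were found by Ivanov \cite{Iv98} and Lee \cite{Lee02}. Note that $n_0$ does not depend on $k$ and that the words do not depend on $s$. The lemma has the following consequence.

\begin{HS}
Every finitely generated group $G$ contains two elements $w_1,w_2$ with the following property for all $m$ and all odd $n\ge n_0$. If a homomorphism $\psi\colon G\to B(m,n)$ has non-abelian image, then no other homomorphism $G\to B(m,n)$ agrees with $\psi$ on $w_1$ and $w_2$. Moreover, for finite $m\ge2$ the group $B(m,n)$ contains an element such that every endomorphism fixing it is an inner automorphism.
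\end{HS}

The proof of the Word Lemma has three parts. In Section~3 we construct a word that works for every non-abelian tuple acting with large displacement on a suitable hyperbolic space. In Section~4 we show that, in four variables, it works for all non-abelian tuples in a Burnside group. In Section~5 we pass to any number of variables by an algebraic argument, which does not increase $n_0$, and deduce the other results. We do not compute $n_0$, and we do not treat even exponents.

Several ideas come from earlier work. A test word made of long powers of one element, separated by the variables, is Ivanov's device \cite{Iv98}, also used in \cite{Mazh19}. The passage from test words to algebraic closedness is that of \cite{MR14,KM18}. We approximate Burnside groups by groups acting on hyperbolic spaces, following Delzant and Gromov \cite{DG08} and Coulon \cite{Cou16}. Treating large solutions by a limiting tree and lifting small ones to the previous approximation is the strategy of Coulon and Sela \cite{CS21}. They fix a system of equations and then take the exponent large, whereas here one exponent has to serve for all systems.

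\medskip
{\bf Notation.} We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$, and we conjugate tuples entrywise. The free group on $x_1,\dots,x_k$ is $F_k$, its commutator subgroup is $F_k'$, and $|w|$ is the length of $w\in F_k$. The centralizer of $g$ is $Z(g)$. A subgroup $Z$ is \emph{malnormal} if $Z\cap Z^f=\{1\}$ for all $f\notin Z$. All actions are isometric. The \emph{energy} of a tuple $s=(s_1,\dots,s_k)$ acting on a space $X$ is
$$E(s)=\inf_{x\in X}\max_i d(x,s_ix).$$

\section{Auxiliary definitions and statements}

We begin with actions on real trees; see \cite{Chi01} for the facts in this paragraph. Let $\nm g$ be the translation length of $g$. If $\nm g>0$, then $g$ is \emph{hyperbolic} and $A_g$ denotes its axis. Otherwise $A_g$ denotes its fixed subtree. We have $d(x,gx)=\nm g+2d(x,A_g)$. If $A_g$ and $A_h$ are disjoint, then
$$\nm{gh}=\nm g+\nm h+2d(A_g,A_h).$$
If $g,h$ are hyperbolic and their axes meet in a segment of length $\Delta<\min(\nm g,\nm h)$, then $\nm{gh}\ge\nm g+\nm h-2\Delta$.

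\begin{Lemma}\label{serre}
Let $s$ be a tuple acting on a real tree, and let $\mu$ be the largest of the numbers $\nm{s_i}$ and $\nm{s_is_j}$, $i<j$. Then some point is moved at most $2\mu$ by every $s_i$.
\end{Lemma}

\begin{proof}
We have $d(A_{s_i},A_{s_j})\le\mu/2$. So the closed $\mu/2$-neighbourhoods of the $A_{s_i}$ are pairwise intersecting subtrees, and therefore have a common point.
\end{proof}

Call an action of a group $\Lambda$ on a real tree \emph{tame} if
\begin{enumerate}
\item[T1)] $\Lambda$ has no elements of order two;
\item[T2)] the centralizer of every hyperbolic element is abelian and malnormal;
\item[T3)] hyperbolic elements $g,h$ commute whenever their axes share a segment of length greater than $10\max(\nm g,\nm h)$.
\end{enumerate}
Let $g$ be hyperbolic in a tame action. The group $Z(g)$ acts on $A_g$ by translations. If $f\notin Z(g)$, then $fgf^{-1}\notin Z(g)$ by T2), so T3) gives
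\begin{equation}\label{overlap}
\operatorname{diam}(A_g\cap fA_g)\le10\nm g.
\end{equation}
Hence $Z(g)$ is the stabilizer of the line $A_g$. By T2), only the identity stabilizes two distinct translates of this line.

\begin{Lemma}\label{pattern}
In a tame action, let $g$ be hyperbolic with axis $A$, and let $p\in A$ and $R\ge10\nm g$. Let $\gamma=z_1u_1\cdots z_ru_r$ with $r\ge1$, where
$$z_i\in Z(g),\qquad\nm{z_i}\ge100R,\qquad u_i\notin Z(g),\qquad d(p,u_ip)\le R.$$
Extend $z_i,u_i$ periodically to all $i\in\mathbb Z$, and put $g_1=1$, $g_{i+1}=g_iz_iu_i$, $A_i=g_iA$. Then:
\begin{enumerate}
\item[P1)] $\gamma$ is hyperbolic, and $\nm\gamma$ differs from $\sum_{i=1}^r\nm{z_i}$ by at most $6rR$;
\item[P2)] $A_\gamma$ contains segments $I_i\subset A_i$ of length $\nm{z_i}-6R$, which follow one another in the direction of translation with gaps of length at most $7R$;
\item[P3)] the lines $A_i$ are pairwise distinct, $\gamma A_i=A_{i+r}$, and the length of $A_i\cap A_\gamma$ differs from $\nm{z_i}$ by at most $10R$;
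\item[P4)] every non-trivial $f\in Z(\gamma)$ satisfies $\nm f\ge\frac12\min_i\nm{z_i}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $p_i=g_ip$ and $q_i=g_iz_ip$. These points lie on $A_i$, with $d(p_i,q_i)=\nm{z_i}$ and $d(q_i,p_{i+1})\le R$. Since $u_i\notin Z(g)$, we have $A_i\ne A_{i+1}$. By \eqref{overlap}, distinct lines $A_i$ overlap in length at most $R$.

The initial part of $[p_i,p_{i+1}]$ of length $\nm{z_i}-R$ lies in $[p_i,q_i]\subset A_i$. The segment $[p_i,p_{i-1}]$ lies in $A_{i-1}$, except for an initial part of length at most $R$. So these two segments overlap in length at most $2R$. Each has length at least $99R$. Therefore the segments $[p_i,p_{i+1}]$, with the overlaps removed, form a line on which $\gamma$ acts by a non-trivial translation. Let $I_i$ be $[p_i,q_i]$ with length $3R$ removed from each end. This gives P2), and P1) follows.

If $A_i=A_j$ with $j>i+1$, then $A_i\supset I_{i+1}$ by convexity, so $A_i=A_{i+1}$, which is false. Also $A_i$ contains at most length $R$ of $I_{i\pm1}$. Hence $A_i\cap A_\gamma$ exceeds $I_i$ by at most $8R$ on each side. This proves P3).

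Finally, let $f\in Z(\gamma)$ and $\nm f<\frac12\min\nm{z_i}$. Since $f$ translates $A_\gamma$, the segment $fI_i\cap I_i$ is longer than $R$, so $fA_i=A_i$ for all $i$. Hence $f=1$.
\end{proof}

A length space is \emph{$\delta$-hyperbolic} if any four points satisfy
\begin{equation}\label{four}
d(x,z)+d(y,t)\le\max\{d(x,y)+d(z,t),\ d(x,t)+d(y,z)\}+2\delta.
\end{equation}
Call a path from $x$ to $y$ \emph{straight} if its length is at most $d(x,y)+\delta$. We use two standard facts (see \cite[Sections 2 and 3]{Cou16}). An isometry that moves both ends of a straight path at most $r$ moves each of its points at most $r+10\delta$. An isometry $g$ with $d(x,g^2x)>d(x,gx)+10\delta$ for some $x$ is loxodromic.

The one deep result we need is the following summary of the construction in \cite[Sections 4--6]{Cou16}, whose induction step is Proposition~6.1 there.

\begin{CT}
There are constants $\delta,\kappa,\rho_0>0$ with the following property. Let $(G_0,X_0)$ be either
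\begin{enumerate}
\item[\rm(i)] a non-abelian free group with its Cayley tree, or a free product of at least two non-trivial groups from $\mathfrak B_n$ with its Bass--Serre tree, all edges having the same length, at least $1$; or
\item[\rm(ii)] a non-cyclic torsion-free hyperbolic group with a Cayley graph, rescaled by a small factor that depends only on this graph.
\end{enumerate}
Let $\rho\ge\rho_0$. Let $n$ be odd and larger than a bound that depends only on $\rho$ in case {\rm(i)}, and only on $\rho$ and $(G_0,X_0)$ in case {\rm(ii)}. Then there are epimorphisms $G_0\to G_1\to\cdots$ with direct limit $G_0/G_0^n$, and actions of $G_j$ on $\delta$-hyperbolic length spaces $X_j$, such that for all $j\ge0$:
\begin{enumerate}
\item[A1)] $G_j$ has no elements of order two, and the centralizer of every loxodromic element is infinite cyclic and malnormal;
\item[A2)] if two non-commuting loxodromic elements both move each of the points $x,y$ at most $r$, then $d(x,y)\le10r+\kappa$.
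\end{enumerate}
Let $K$ be the kernel of $G_j\to G_{j+1}$. Then $X_{j+1}=\dot X/K$ with the quotient metric. Here the $G_j$-space $\dot X$ is obtained from a copy $X$ of $X_j$, rescaled by a factor at most $1$, by attaching an invariant family of cones of radius $\rho$. Moreover:
\begin{enumerate}
\item[C1)] the apices of the cones are at distance at least $2\rho$ from each other and at least $\rho$ from $X$, and a point at distance at least $\rho-r$ from all apices is within $r$ of $X$;
\item[C2)] for $x,y\in X$ we have $d_{\dot X}(x,y)\le d_X(x,y)$, and if $d_{\dot X}(x,y)<2\rho$, then $d_X(x,y)\le\pi\sinh\bigl(d_{\dot X}(x,y)/2\bigr)$;
\item[C3)] the stabilizer of an apex in $G_j$ is an infinite cyclic group $\gp h$, its intersection with $K$ is $\gp{h^n}$, and the stable translation length of $h^n$ on $X$ is at least $\sinh\rho$;
\item[C4)] a non-trivial element of $K$ moves every point at distance at least $\rho/2$ from all apices by at least $\rho/20$.
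\end{enumerate}
\end{CT}

\begin{Rem}
In the terminology of \cite{Cou16}, the initial actions have $\nu=1$ and $e=1$, and these values pass to the quotients. This gives A1). Property A2) is the bound on overlaps of axes in terms of $\nu$ and the invariant $A$. Properties C1) and C2) hold in any cone-off, and C3), C4) come from the small cancellation theorem. For the uniformity of the exponent in case (i), see also \cite{CG19}.

Proposition 6.1 of \cite{Cou16} is stated for one fixed radius, and its proof applies unchanged to any larger one. Indeed, the small cancellation theorem holds for all $\rho\ge\rho_0$ with the same hyperbolicity constant (see also \cite[Theorem 2.20]{CFH25}), and the bound on $A$ does not involve $\rho$. Only the rescaling factor and the critical exponent change. Approximations with large radius are also used in \cite[Section 3.2]{CS21}. It is essential below that $\delta$ and $\kappa$ do not depend on $\rho$.
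\end{Rem}

We fix $\delta$ and $\kappa$. An action on a $\delta$-hyperbolic length space that satisfies A1) and A2) is called \emph{admissible}.

\section{Proof of the Word Lemma, part I}

This section is devoted to the following lemma.

\begin{Lemma}\label{large}
For every $k\ge2$ there are words $c,L\in F_k'$ and a number $E_0\ge1$ with the following properties. In any admissible action, for any non-abelian $k$-tuple $s$ with $E(s)\ge E_0$:
\begin{enumerate}
\item[\rm a)] $c(s)$ and $L(s)$ do not commute;
\item[\rm b)] if $L(s')=L(s)$ and $E(s')\le E(s)$, then $s'=s^v$ for some $v\in\gp{L(s)}$.
\end{enumerate}
\end{Lemma}

We first prove the analogous statement for trees. In a tame action, call a $k$-tuple $s$ \emph{active} if it is non-abelian and $E(s)>0$.

The following observation supplies the parameter $R$ in Lemma~\ref{pattern}. Let $w\in F_k$, and let $U\subset F_k$ be finite. Suppose that $s$ is active and $\nm{w(s)}\ge E(s)/(2k+4)$. Choose a point $o$ that each $s_i$ moves at most $2E(s)$. Some point $p$ of the axis of $w(s)$ is within $|w|E(s)$ of $o$, and $u(s)$ moves $p$ at most $2(|u|+|w|)E(s)$. Hence
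\begin{equation}\label{K}
d(p,u(s)p)\le D\nm{w(s)}\qquad\text{for all }u\in U,
\end{equation}
where $D=D(w,U)\ge10$ depends only on $k$, $w$ and $U$.

\begin{Lemma}\label{t}
There is a word $t\in F_k'$ such that $\nm{t(s)}\ge3E(s)$ for every active tuple $s$ in every tame action.
\end{Lemma}

\begin{proof}
Put $g\circ u=[g^{32},u^{32}]$. Suppose that $g$ is hyperbolic and $u\notin Z(g)$. Then $u^{32}\ne1$ by T1), and so $u^{32}\notin Z(g)$ by malnormality. Thus $g\circ u$ is a product of two elements of translation length $32\nm g$ whose axes overlap in length at most $10\nm g$. It follows that $\nm{g\circ u}\ge\nm g$. If instead $u\in Z(g)$, then $g\circ u=1$. Since $u\circ g=(g\circ u)^{-1}$, for all $g$ and $u$ we obtain
\begin{equation}\label{max}
g\circ u=1\qquad\text{or}\qquad\nm{g\circ u}\ge\max(\nm g,\nm u).
\end{equation}

We now define a finite set of words. Choose $y_0$ among the $x_i$ and $x_ix_j$, $i<j$. Choose $e_1,\dots,e_k\in\{0,\dots,k+1\}$ and put $y_i=y_0^{e_i}x_i$. List $y_0,\dots,y_k$ and then all $y_iy_j$ with $0\le i<j\le k$. Conjugate each term of the list, except the first, by one of $1,x_1,\dots,x_k$. Combine the terms from left to right by the operation $\circ$. Let $c_1,\dots,c_l\in F_k'$ be all the words so obtained.

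Each $x_i$ has length at most $k+2$ in $y_0,\dots,y_k$. So Lemma~\ref{serre} and \eqref{max} give, for every $i$,
\begin{equation}\label{dich}
c_i(s)=1\qquad\text{or}\qquad\nm{c_i(s)}\ge E(s)/(2k+4).
\end{equation}

We claim that some $c_i(s)$ is non-trivial when $s$ is active. By Lemma~\ref{serre}, we can choose $y_0$ with $y_0(s)$ hyperbolic. Choose $e_1,\dots,e_k$ successively so that every term of the list is non-trivial at $s$. This is possible because at most $j+1$ values of $e_j$ are forbidden. Suppose that the terms combined so far have a hyperbolic value $g$, and that the next term has value $u\ne1$. If $u,u^{s_1},\dots,u^{s_k}$ all lay in $Z(g)$, then so would all $s_i$, by malnormality, and $s$ would be abelian. So one of these conjugates $u'$ is outside $Z(g)$, and $g\circ u'$ is hyperbolic. The claim follows by induction.

Put $t=c_1^{M_1}\cdots c_l^{M_l}$, where the exponents are chosen successively so that
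$$M_i\ge100D_i+3(2k+4),\qquad D_i=D\bigl(c_i,\{c_1^{M_1}\cdots c_{i-1}^{M_{i-1}}\}\bigr).$$
Let $s$ be active, and let $i$ be the largest index with $g=c_i(s)\ne1$. Then $t(s)$ is conjugate to $g^{M_i}u$, where $u$ moves a point of $A_g$ at most $D_i\nm g$, by \eqref{dich} and \eqref{K}. We get $\nm{t(s)}\ge(M_i-6D_i)\nm g$. For $u\in Z(g)$ this is clear, and for $u\notin Z(g)$ it is P1). By \eqref{dich}, $\nm{t(s)}\ge3E(s)$.
\end{proof}

\begin{Lemma}\label{tree}
There are words $c,L\in F_k'$ such that, for every active tuple $s$ in every tame action:
\begin{enumerate}
\item[\rm a)] $c(s)$ and $L(s)$ are non-commuting hyperbolic elements;
\item[\rm b)] if $L(s')=L(s)$, then $s'=s^v$ for some $v\in\gp{L(s)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Construction of $c$.} Let $Q$ be the list of the $2k+2$ words $t^{\pm1}$ and $(x_it)^{\pm1}$. Put
$$c=\prod_{i=1}^kt^Mx_it^Mx_i^{-1},\qquad M=100\,D\bigl(t,\ Q\cup\{x_1^{\pm1},\dots,x_k^{\pm1}\}\bigr).$$
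Let $s$ be active. If $s_i\in Z(t(s))$, then the $i$th factor of $c(s)$ equals $t(s)^{2M}$. This does not happen for all $i$, since $s$ is non-abelian. So a conjugate of $c(s)$ has the form required in Lemma~\ref{pattern}, with $g=t(s)$, with $R=M\nm g/100$, and with every $z_i$ equal to a power of $g$ of exponent at least $M$.

By P1) and P4), $c(s)$ is hyperbolic, and every non-trivial element of $Z(c(s))$ has translation length at least $50R$. For $q\in Q$ we have $\nm{q(s)}\le R$ by \eqref{K}. Also $q(s)\ne1$, because $\nm{t(s)}\ge3E(s)>\nm{s_i}$. Thus
\begin{equation}\label{conn}
\nm{c(s)}\ge E(s),\qquad q(s)\notin Z(c(s))\quad\text{for all }q\in Q.
\end{equation}

\emph{Construction of $L$.} Put $D=D(c,Q)$, take an integer $N\ge10^4D$, and let
$$L=c^N\prod_{q\in Q}\bigl(c^Nq\,c^Nq\,c^{N+1}q\bigr)=c^{N_1}v_1c^{N_2}v_2\cdots c^{N_r}v_r.$$
Here $r=3(2k+2)$, and the words $v_i\in Q$ come in blocks of three equal words. We have $N_1=2N$ and $N_i\in\{N,N+1\}$ for $2\le i\le r$. Since $Q$ is closed under inversion, $L\in F_k'$.

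By \eqref{K} and \eqref{conn}, Lemma~\ref{pattern} applies to $\gamma=L(s)$ with $g=c(s)$ and $R=D\nm g$. So $\gamma$ is hyperbolic, and $A_\gamma\ne A_g$ by P3). This proves a).

\emph{Matching the lines.} Suppose that $L(s')=\gamma$. Since $\gamma$ is hyperbolic and $L\in F_k'$, the tuple $s'$ is active. So Lemma~\ref{pattern} applies to $s'$ too, and we mark the resulting objects by primes. Put $\tau=\nm{c(s)}$ and $\tau'=\nm{c(s')}$. The two estimates of $\nm\gamma$ in P1) give $0.99<\tau'/\tau<1.01$.

The segments $I_i$ and $I'_j$ lie on $A_\gamma$. All have length greater than $9000D\tau$, and the gaps in each family are shorter than $8D\tau$. So each $I_i$ shares with some $I_j'$ a segment longer than $10\max(\tau,\tau')$. By T3), the corresponding conjugates of $c(s)$ and $c(s')$ commute, and hence $A_i=A_j'$. By symmetry, the two families of lines coincide.

In both families the indices give the order in which the lines meet $A_\gamma$. Hence $A'_j=A_{j+e}$ for a fixed integer $e$. By P3), $A_i\cap A_\gamma$ is longer than $\frac32N\tau$ exactly when $i\equiv1\pmod r$, and the same holds for $A_i'$. So $r$ divides $e$. After conjugating $s'$ by a power of $\gamma$, we may assume that $A_i'=A_i$ for all $i$. It remains to show that now $s'=s$.

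\emph{Recovering the tuple.} Since $A'_1=A_1$, the elements $c(s)$ and $c(s')$ have the same centralizer $Z$, which is abelian. The elements $\zeta_i=g_i^{-1}g_i'$ stabilize $A_1$, so they lie in $Z$, and $\zeta_1=1$. Put $f=c(s)c(s')^{-1}\in Z$. From $g_{i+1}=g_ic(s)^{N_i}v_i(s)$ and the same equality for $s'$, we get
\begin{equation}\label{dc}
v_i(s')=\bigl(\zeta_i^{-1}f^{N_i}\bigr)\,v_i(s)\,\zeta_{i+1}.
\end{equation}
If $u\notin Z$, then by malnormality the product $\alpha u\beta$ determines $\alpha,\beta\in Z$. So the two outer factors in \eqref{dc} depend only on the word $v_i$.

For the first block this gives $\zeta_2=\zeta_3$ and $\zeta_2^{-1}f^N=\zeta_3^{-1}f^{N+1}$, whence $f=1$. For the block $v_i=v_{i+1}=v_{i+2}$ it then gives $\zeta_i=\zeta_{i+1}=\zeta_{i+2}=\zeta_{i+3}$. Hence all $\zeta_i$ equal $\zeta_1=1$, and $q(s')=q(s)$ for all $q\in Q$. Taking $q=t$ and $q=x_it$, we obtain $s'=s$.
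\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Take the words $c,L$ from Lemma~\ref{tree}, and suppose that no $E_0$ works. Then there are admissible actions of groups $H_i$ on spaces $Y_i$, and non-abelian tuples $s^{(i)}$ with $E_i=E(s^{(i)})\to\infty$, for which a) or b) fails. Choose a point $p_i$ that the entries of $s^{(i)}$ move at most $2E_i$.

Fix a non-principal ultrafilter $\omega$. The $\omega$-limit of the spaces $Y_i$, rescaled by $1/E_i$ and based at $p_i$, is a real tree with a base point $p$. Let $\Lambda$ be the subgroup of the ultraproduct of the $H_i$ that consists of the elements $(g_i)$ with $\lim_\omega d(p_i,g_ip_i)/E_i<\infty$. It acts on this tree.

If $g=(g_i)$ is hyperbolic, then $d(p,g^2p)=d(p,gp)+\nm g$, so almost all $g_i$ are loxodromic. Hence A1) gives T1) and T2). Applying A2) to the ends of a common segment of two axes gives T3). So the action is tame.

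The limit tuple $s$ is non-abelian and has energy at least $1$. By Lemma~\ref{tree}, the element $\gamma=L(s)$ is hyperbolic and does not commute with $c(s)$. Thus a) holds for almost all $i$, and so b) fails for almost all $i$, say for tuples $s'^{(i)}$.

Put $\gamma_i=L(s^{(i)})$, and choose a point $q_i$ that the entries of $s'^{(i)}$ move at most $2E_i$. Then $\gamma_i$ moves $p_i$ and $q_i$ at most $2|L|E_i$. We may conjugate $s'^{(i)}$ by a power of $\gamma_i$ and translate $q_i$ accordingly. So we may assume that
$$d(\gamma_i^{\pm1}p_i,q_i)\ge d_i-\delta,\qquad\text{where }d_i=d(p_i,q_i).$$

Suppose that $d_i>2|L|E_i$. By \eqref{four} for the points $p_i,q_i,\gamma_ip_i,\gamma_iq_i$,
$$d(\gamma_ip_i,q_i)+d(\gamma_i^{-1}p_i,q_i)\le2d_i+2\delta.$$
So each summand is at most $d_i+3\delta$. Now \eqref{four} for the points $\gamma_ip_i,\gamma_i^{-1}p_i,p_i,q_i$ gives
$$d(p_i,\gamma_i^2p_i)\le d(p_i,\gamma_ip_i)+5\delta.$$
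Since $\gamma$ is hyperbolic, this is false for almost all $i$.

Therefore $d_i\le2|L|E_i$ for almost all $i$, and the tuples $s'^{(i)}$ define a tuple $s'$ in $\Lambda$. By Lemma~\ref{tree}, $s'=s^{\gamma^e}$ for some integer $e$. The corresponding equality holds in almost all $H_i$, a contradiction.
\end{proof}

\section{Proof of the Word Lemma, part II}

From now on $G=G_0/G_0^n$, with $G_0$ as in Coulon's Theorem. Thus $G$ is a free Burnside group, a non-trivial free product in $\mathfrak B_n$, or a group $\Gamma/\Gamma^n$. Call a tuple in $G$ \emph{regular} if it is non-abelian and, when $G$ is given as a free product in $\mathfrak B_n$, it is not contained in a conjugate of a factor. For the groups $B(m,n)$ and $\Gamma/\Gamma^n$, regular simply means non-abelian. The aim of this section is the following lemma, in which no bound on the energy is assumed.

\begin{Lemma}\label{fourvar}
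There are words $P,P'\in F_4'$ and a number $n_0$ such that, for every odd $n\ge n_0$ and every regular $4$-tuple $s$ in $G$:
\begin{enumerate}
\item[\rm a)] $P(s)$ and $P'(s)$ do not commute;
\item[\rm b)] if $P(s')=P(s)$, then $s'=s^v$ for some $v\in\gp{P(s)}$.
\end{enumerate}
In case {\rm(i)} of Coulon's Theorem, $P$, $P'$ and $n_0$ are absolute. In case {\rm(ii)} they depend only on $G_0$.
\end{Lemma}

We first show that an equality of short words in tuples of small energy can be lifted by one step. Compare the lifting of morphisms in \cite[Section 3.2]{CS21}. Here the two tuples may have small displacement at points that are arbitrarily far apart.

\begin{Lemma}\label{lift}
In Coulon's Theorem, put $\varepsilon=\rho/1000$ and assume that $\varepsilon\ge10\delta$. Let $w$ be a non-trivial word and let $|w|E_0\le\varepsilon$. Let $\bar s,\bar s'$ be non-abelian tuples in $G_{j+1}$ of energy less than $E_0$.
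\begin{enumerate}
\item[\rm1)] If $w(\bar s)=1$, then $\bar s$ has a preimage $s$ in $G_j$ with $w(s)=1$.
\item[\rm2)] If $w(\bar s)=w(\bar s')\ne1$, then there are preimages $s,s'$ in $G_j$ with $w(s)=w(s')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Bars denote images in $G_{j+1}$ and $X_{j+1}=\dot X/K$. The images of apices are also called apices. They are at least $2\rho$ apart, and by C3) their stabilizers are finite cyclic.

Call a point \emph{far} if it is at distance at least $\rho/2$ from all apices. By C4) and C1) we have:
\begin{enumerate}
\item[(U)] two elements of $G_j$ with the same image, each moving the same far point at most $20\varepsilon$, are equal;
\item[(F)] an element that moves a point within $\rho/2+\varepsilon$ of an apex at most $3\varepsilon$ fixes this apex.
\end{enumerate}
By the definition of the quotient metric, if $\bar g$ moves $\bar x$ less than $r$, then some preimage of $\bar g$ moves $x$ less than $r$.

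\emph{Step 1: a non-trivial element $\bar g$ fixes at most one apex.} Suppose that it fixes two. On a straight path between them, take a point $\bar x$ at distance $\rho/2$ from the first. This point is far, and every power of $\bar g$ moves it at most $10\delta\le\varepsilon$. Fix a preimage $x$. For each element of $\gp{\bar g}$, choose a preimage that moves $x$ less than $2\varepsilon$. By (U), these preimages form a non-trivial finite subgroup. By (F), this subgroup fixes an apex of $\dot X$, contrary to C3).

\emph{Step 2: transport along a path.} Suppose that a path from $\bar x$ to $\bar y$ consists of far points, each moved at most $2\varepsilon$ by $\bar g$. Let a preimage $g$ move a preimage $x$ less than $3\varepsilon$. We claim that $g$ moves some preimage of $\bar y$ less than $3\varepsilon$.

Subdivide the path into steps shorter than $\varepsilon$. Lift the subdivision points to $x=x_0,x_1,\dots,x_l$ with $d(x_i,x_{i+1})<\varepsilon$. Let $g_i$ be the preimage of $\bar g$ that moves $x_i$ less than $3\varepsilon$. It moves $x_{i+1}$ less than $5\varepsilon$, so $g_i=g_{i+1}$ by (U). Thus $g_l=g_0=g$.

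\emph{Step 3: the lifts.} Choose a point $\bar p$ that the entries of $\bar s$ move less than $E_0$. Since $\bar s$ is non-abelian, each apex is moved by some entry, and hence by at least $2\rho$. So $\bar p$ is at distance at least $\rho-\varepsilon$ from all apices. Take a preimage $p$, and a preimage $s$ of $\bar s$ whose entries move $p$ less than $E_0$. Then $\gamma=w(s)$ moves $p$ less than $\varepsilon$. Statement 1) follows from (U).

For 2), choose a point $\bar q$ for $\bar s'$ in the same way. For any preimage $q$ of $\bar q$, there is a preimage $s'$ such that $w(s')$ moves $q$ less than $\varepsilon$. By (U), it suffices to find a preimage $q$ that $\gamma$ moves less than $3\varepsilon$.

Join $\bar p$ to $\bar q$ by a straight path. The element $\bar\gamma\ne1$ moves each of its points at most $2\varepsilon$. If all these points are far, Step 2 gives $q$.

Otherwise, by (F) and Step 1, exactly one apex $\bar a$ is at distance less than $\rho/2$ from the path. Let $\bar x$ and $\bar y$ be the first and last points of the path at distance $\rho/2$ from $\bar a$. The subpaths from $\bar p$ to $\bar x$ and from $\bar y$ to $\bar q$ consist of far points.

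By Step 2, $\gamma$ moves some preimage $x$ less than $3\varepsilon$. So $\gamma$ fixes a preimage $a$ of $\bar a$, by (F). Take a preimage $y$ within $\rho/2+\varepsilon$ of $a$, and a preimage $\gamma'$ of $\bar\gamma$ that moves $y$ less than $3\varepsilon$. Then $\gamma'$ fixes $a$ too. By Step 2, $\gamma'$ moves some preimage $q$ less than $3\varepsilon$. It remains to show that $\gamma'=\gamma$.

By C1), both $p$ and $q$ are within $\varepsilon$ of $X$. So each of $\gamma,\gamma'$ moves some point of $X$ at most $6\varepsilon$ in the metric of $\dot X$. By C2), their stable translation lengths on $X$ are at most $\pi\sinh3\varepsilon$. Both lie in the cyclic stabilizer $\gp h$ of $a$. Hence $\gamma^{-1}\gamma'\in\gp h\cap K$ has stable translation length at most $2\pi\sinh3\varepsilon<\sinh\rho$. By C3), it is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fourvar}]
We choose the parameters in the following order.

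First take $c$, $L$ and $E_0$ from Lemma~\ref{large}, with $k=8$. In case (i), give the edges of the tree $X_0$ length $2E_0$ and put $M=1$. In case (ii), choose $M$ so that the $M$th power of every non-trivial element of $G_0$ has stable translation length at least $E_0$ on $X_0$. This is possible because the stable lengths of non-trivial elements in a torsion-free hyperbolic group are bounded away from zero. For a $4$-tuple $s$, put
$$\hat s=(s_1,\dots,s_4,s_1^M,\dots,s_4^M),\qquad P(s)=L(\hat s),\qquad P'(s)=c(\hat s).$$
Next choose $\rho\ge\rho_0$ so that
\begin{equation}\label{rho}
\rho/1000\ge10\delta,\qquad\rho/1000\ge E_0\max\bigl(16,\ |P|,\ |[P,P']|\bigr).
\end{equation}
Finally, choose $n_0$ so that Coulon's Theorem applies with this $\rho$ to all odd $n\ge n_0$.

Every preimage $s_0$ in $G_0$ of a regular tuple satisfies $E(\hat s_0)\ge E_0$. In case (ii) this follows from the choice of $M$. In case (i), $s_0$ has no fixed point in the tree. By Lemma~\ref{serre}, some entry or product of two entries is then hyperbolic, and its translation length is at least $2E_0$.

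a) Suppose that $[P,P'](s)=1$. This equality holds for a preimage $s_j$ of $s$ in some $G_j$; take $j$ minimal. By Lemma~\ref{large}, $E(\hat s_j)<E_0$. Hence $j\ge1$ and $E(s_j)<E_0$. Lemma~\ref{lift} lifts the equality to $G_{j-1}$, a contradiction.

b) By a), $P(s')=P(s)\ne1$, so $s'$ is non-abelian. Take the minimal $j$ for which there are preimages $s_j,s_j'$ in $G_j$ with $P(s_j)=P(s_j')$. If both $\hat s_j$ and $\hat s'_j$ had energy less than $E_0$, then $j\ge1$, and Lemma~\ref{lift} would contradict minimality. So Lemma~\ref{large} applies to the one with larger energy. It shows that $s_j$ and $s'_j$ are conjugate by a power of $P(s_j)$. Projecting to $G$ completes the proof.
\end{proof}

\section{Completion of the proof of the Word Lemma; proofs of the Main Theorem and the Statement on homomorphisms}

Let $n\ge n_0$ be odd. Define words $V_k(x,y,z_1,\dots,z_k)$ by
$$V_0=1,\qquad V_k=P(x,y,V_{k-1},z_k).$$
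The next lemma uses only the statement of Lemma~\ref{fourvar}, so it holds for all $k$ with the same $n_0$.

\begin{Lemma}\label{many}
Let $(a,b)$ be a regular pair in $G$.
\begin{enumerate}
\item[\rm1)] Only the identity commutes with both $a$ and $b$.
\item[\rm2)] Let $k\ge1$, and let $h,h'$ be $k$-tuples in $G$. If $V_k(a',b',h')=V_k(a,b,h)$, then $(a',b',h')=(a,b,h)^v$ for some $v\in\gp{V_k(a,b,h)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any tuple containing $a$ and $b$ is regular.

1) If $g$ commutes with $a$ and $b$, then $P(a,b,g,1)=P(a,b,1,1)$, because $P\in F_4'$. By Lemma~\ref{fourvar}, the two tuples are conjugate, so $g=1$.

2) For $k=1$ this is Lemma~\ref{fourvar}. Let $k>1$. By the same lemma, after conjugating $(a',b',h')$ by a power of $V_k(a,b,h)$, we have $a'=a$, $b'=b$, $h'_k=h_k$, and the values of $V_{k-1}$ agree. By induction, $(a,b,h_1',\dots,h'_{k-1})$ is conjugate to $(a,b,h_1,\dots,h_{k-1})$. By 1), the conjugating element is trivial.
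\end{proof}

\begin{Rem}
It follows that every finite system $f_1=\dots=f_k=1$ of equations over $G$ has the same solutions as the single equation $V_k(a,b,f_1,\dots,f_k)=V_k(a,b,1,\dots,1)$.
\end{Rem}

\begin{proof}[Proof of the Word Lemma]
We construct two words $\alpha,\beta\in F_k$. Start with $\alpha=\beta=1$. Run through the pairs $i<j$, each time replacing $(\alpha,\beta)$ by
$$\bigl(P(\alpha,\beta,x_i,x_j),\ P'(\alpha,\beta,x_i,x_j)\bigr).$$
Let $s$ be a non-abelian tuple in $B(m,n)$. By part a) of Lemma~\ref{fourvar}, the elements $\alpha(s)$ and $\beta(s)$ do not commute after any step with $[s_i,s_j]\ne1$, nor after any later step. So the final words give a regular pair $(\alpha(s),\beta(s))$. Put
$$W_k=V_k(\alpha,\beta,x_1,\dots,x_k),\qquad W_k'=P'\bigl(\alpha,\beta,V_{k-1}(\alpha,\beta,x_1,\dots,x_{k-1}),x_k\bigr).$$

By Lemma~\ref{fourvar}, $W_k(s)$ and $W'_k(s)$ do not commute. In particular, $W_k(s)\ne1$. Part a) of the Word Lemma follows from part 2) of Lemma~\ref{many}. In part b), the element $v$ commutes with both $W_k(s)$ and $W_k'(s)$, so $v=1$ by part 1) of Lemma~\ref{many}.
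\end{proof}

\begin{proof}[Proof of the Main Theorem]
Abelian groups are strongly verbally closed \cite{Mazh18}. A non-abelian subgroup of $B(m,n)$ or of $\Gamma/\Gamma^n$ contains a regular pair.

A non-trivial free product $G$ in $\mathfrak B_n$ also contains one. Take non-trivial elements $a,b$ of two different factors. Mapping $G$ to the direct product of the factors shows that they do not lie in a conjugate of one factor. In $G_0$, the commutator $[a,b]$ is non-trivial and moves some point of $X_0$ at most $16E_0$. By C2), it moves the image of this point in every $X_j$ at most $16E_0$. By C1), C4) and \eqref{rho}, it survives each step $G_j\to G_{j+1}$. So $[a,b]\ne1$ in $G$.

It therefore suffices to treat a subgroup $H\le G$ that contains a regular pair $(a,b)$. Let $H$ be verbally closed in a group $\widetilde H$, and consider a finite system over $H$ that is solvable in $\widetilde H$. Replace each coefficient $h$ by a new unknown $y$, and add the equation $y=h$. The system then takes the form
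$$w_i(x)=h_i,\qquad i=1,\dots,k,$$
where $x$ is a tuple of unknowns, the $w_i$ are words without coefficients, and $h_i\in H$. With two further unknowns $y_1,y_2$, consider the equation
$$V_k\bigl(y_1,y_2,w_1(x),\dots,w_k(x)\bigr)=V_k(a,b,h_1,\dots,h_k).$$
It is solvable in $\widetilde H$, so it has a solution $(y_1',y_2',x')$ in $H$. By Lemma~\ref{many}, $w_i(x')=h_i^v$ for all $i$, where $v$ is a power of the right-hand side. Since $v\in H$, the tuple $(x')^{v^{-1}}$ solves the system in $H$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Retracts are verbally closed. Conversely, let $H=\gp{h_1,\dots,h_k}$ be verbally closed in $B(m,n)$. Write $h_i=w_i(a_1,\dots,a_m)$, where $a_1,\dots,a_m$ are the free generators. By the Main Theorem, the system $w_i(x)=h_i$ has a solution $(b_1,\dots,b_m)$ in $H$. Since $H\in\mathfrak B_n$, the map $a_j\mapsto b_j$ extends to a homomorphism $B(m,n)\to H$. It fixes every $h_i$, so it is a retraction.
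\end{proof}

\begin{proof}[Proof of the Statement on homomorphisms]
Let $g=(g_1,\dots,g_k)$, with $k\ge2$, generate the given group. Put $w_1=W_k(g)$ and $w_2=W_k'(g)$. If $\varphi$ agrees with $\psi$ on $w_1$ and $w_2$, then part b) of the Word Lemma gives $\varphi(g_i)=\psi(g_i)$ for all $i$.

For the last assertion, take the element $W_m(a_1,\dots,a_m)$ of $B(m,n)$. By part a) of the Word Lemma, an endomorphism that fixes it is conjugation by one of its powers.
\end{proof}

\end{document}
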